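\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\V}{\widetilde{V}_{q-1}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{Regularity of the chord Minkowski problem for $0<q<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<q<1$, the $L_p$ chord Minkowski problem couples a Monge-Amp\`ere equation with the fractional mean curvature of the unknown convex body, which need not be bounded. We prove in every dimension that weak solutions with smooth positive data are strictly convex, of class $C^{1,\alpha}$, and smooth outside a closed set of zero $(n-1-q)$-dimensional Hausdorff measure. This set is empty for every $q\in(0,1)$ in $\R^2$ and $\R^3$, and for $q$ close to $1$ in higher dimensions.
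\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

A Minkowski problem asks for a convex body in $\R^n$ with a prescribed geometric measure. Its solution has three parts: existence, uniqueness and regularity. For the surface area measure, regularity was settled by Nirenberg \cite{N53} and Pogorelov in $\R^3$, and by Pogorelov \cite{P78} and Cheng-Yau \cite{CY76} in higher dimensions. Caffarelli \cite{C90a,C90b,C91} later obtained strict convexity and $C^{1,\alpha}$ regularity for bounded data, and $C^{2,\beta}$ regularity for H\"older data. His theory also applies to positive solutions of the $L_p$ Minkowski problem \cite{L93} and the dual Minkowski problem \cite{HLYZ16}, because the additional factors in those equations are bounded.

Integral geometry has supplied a further problem of this kind. The $q$-th chord integral of a convex body $\Omega\subset\R^n$, $n\ge2$, is
\[
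I_q(\Omega)=\int|\Omega\cap\ell|^q\,d\ell,\qquad q>0,
\]
where $\ell$ runs over all lines. Lutwak-Xi-Yang-Zhang \cite{LXYZ} showed that its first variation is the chord measure
\[
F_q(\Omega,\eta)=\frac{2q}{\omega_n}\int_{\nu_\Omega^{-1}(\eta)}\V(\Omega,z)\,d\mathcal H^{n-1}(z),\qquad \text{Borel }\eta\subset\sn .
\]
Here $\nu_\Omega$ is the Gauss map, $\omega_n$ is the volume of the unit ball, and $\V(\Omega,z)$ is the dual quermassintegral at $z$ (see Sec.~\ref{Sec2}). With $h_\Omega$ the support function, they put $dF_{p,q}=h_\Omega^{1-p}dF_q$ and raised the following question.

{\bf The $L_p$ Chord Minkowski Problem.} Which finite Borel measures on $\sn$ are of the form $F_{p,q}(\Omega,\cdot)$?

For a measure with density $\frac{2q}{\omega_n}f$, the equation to be solved is
\begin{equation}\label{Mong}
h^{1-p}\det(\nabla^2h+hI)\,\V(\Omega,\overline\nabla h)=f\quad\text{on }\sn,
\end{equation}
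where $h=h_\Omega$, and $\overline\nabla h(\nu)$ is the boundary point with normal $\nu$.

Weak solutions were constructed in \cite{LXYZ} for $p=1$ and all $q>0$, and in \cite{GXZ,Li,LXYZ,XYZZ} for other values of $p$. Uniqueness for $p=1$ has recently been derived from Brunn-Minkowski inequalities by Li-Wan-Zhang \cite{LWZ} and Liu-Lu-Sun \cite{LLS}. The latter work covers $0<q<1$.

Regularity has been studied for $q\ge1$. Hu-Huang-Lu-Wang \cite{HHLW} used a nonlocal Gauss curvature flow to find smooth even solutions of \eqref{Mong} when $p>0$, $q>3$, and when $-n<p<0$, $3<q<n+1$. Hu-Huang-Lu \cite{HHL} established boundary estimates for Riesz potentials and deduced that even weak solutions are smooth when $p=0$, $1\le q\le n+1$. For $q>1$ the factor $\V$ is positive and continuous on every convex body, so Caffarelli's theory is available from the start.

The range $0<q<1$ is different. Here $I_q$ is a multiple of the fractional perimeter of order $s=1-q$, and $\V$ is a multiple of the fractional mean curvature of \cite{CRS} (see \cite{Cai,HHL}). This operator has order $1+s$, and it is unbounded on every polytope. It is shown in \cite{HHL} to be H\"older continuous when $\partial\Omega\in C^{1,\alpha}$ with $\alpha>s$. To our knowledge, however, not even $C^1$ regularity of weak solutions was known. This range also joins the classical Minkowski problem ($q=1$) to the Christoffel-Minkowski problem for the area measure of order $n-2$ ($q=0$), a connection emphasized in \cite{LXYZ}.

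This paper develops a regularity theory for $0<q<1$. Since $h^{p-1}$ can be absorbed into $f$, the basic case is $p=1$. We call $(\Omega,f)$ a \emph{weak solution} if $\Omega$ is a convex body, $f$ is a Borel function, and
\begin{equation}\label{weak}
dF_q(\Omega,\nu)=\frac{2q}{\omega_n}f(\nu)\,d\nu,\qquad 0<\inf f\le\sup f<\infty .
\end{equation}
No symmetry is assumed. Throughout, $l\ge0$ is an integer and $0<\beta<1$.

\begin{theo}\label{main1}
Suppose $n\ge2$ and $0<q<1$. Let $(\Omega,f)$ be a weak solution.
\begin{itemize}
\item[(i)] $\Omega$ is strictly convex, and $\partial\Omega\in C^{1,\alpha}$ for some $\alpha>0$ depending only on $n$, $q$ and $\sup f/\inf f$.
\item[(ii)] If $f\in C^{l,\beta}(\sn)$, then the set
\[
\Sigma(\Omega)=\{z\in\partial\Omega:\V(\Omega,z)=\infty\}
\]
is closed and $\mathcal H^{n-1-q}(\Sigma(\Omega))=0$. Outside $\Sigma(\Omega)$, the boundary is of class $C^{l+2,\beta}$ and has positive Gauss curvature.
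\end{itemize}
\end{theo}

\begin{theo}\label{main2}
There are numbers $q_n\in[0,1)$, with $q_2=q_3=0$, for which the following holds. If $q_n<q<1$ and $(\Omega,f)$ is a weak solution with $f\in C^{l,\beta}(\sn)$, then all of $\partial\Omega$ is of class $C^{l+2,\beta}$ and has positive Gauss curvature.
\end{theo}

\begin{coro}\label{cor}
Suppose $q_n<q<1$. Let $f\in C^{l,\beta}(\sn)$ be positive.
\begin{itemize}
\item[(a)] Let $p\in\R$. If $\Omega$ contains the origin in its interior and $dF_{p,q}(\Omega,\nu)=\frac{2q}{\omega_n}f\,d\nu$, then $h_\Omega$ is a $C^{l+2,\beta}$ solution of \eqref{Mong}.
\item[(b)] For $p=1$, equation \eqref{Mong} has a $C^{l+2,\beta}$ solution if and only if $\int_{\sn}\nu f\,d\nu=0$.
\item[(c)] If $f$ is even, $p>-1$ and $p\ne n+q-1$, then \eqref{Mong} has a positive even $C^{l+2,\beta}$ solution.
\end{itemize}
\end{coro}

Thus the Nirenberg-Pogorelov theorem in $\R^3$ holds for every $0<q<1$. It fails at $q=0$. There the equation becomes $\Delta h+2h=f$, and positivity of $f$ does not make $h$ a support function (see \cite[Sec.~8.3]{S14}). For $n\ge4$ our $q_n$ is not explicit, and we do not know whether $\Sigma(\Omega)$ can be nonempty when $q\le q_n$.

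The proofs rest on two new facts. The first is that the fractional mean curvature of a convex graph satisfies an $A_1$ condition on its own sections, however eccentric they are (Lemma~\ref{A1}). Verifying a doubling-type condition for an unbounded factor, and then arguing as Caffarelli does, is the strategy of Jerison \cite{J96} for electrostatic capacity; see also \cite{GH03}. Here the $A_1$ condition also identifies all rescaled limits. This leads to Theorem~\ref{main1}(ii) by an $\varepsilon$-regularity scheme of the kind used in \cite{DF15}.

The second fact is a Liouville theorem. If the curvature blows up in $\R^3$, the sections degenerate, and the nonlocal term may survive in the limit equation
\[
\det D^2v(\xi)=E+\vartheta\int_{\R}v_{11}(\xi+te_1)|t|^{-s}dt\quad\text{in }\R^2,
\]
where $E,\vartheta\ge0$ are constants. In the linearized equation the nonlocal term has the wrong sign for the maximum principle. We replace the maximum principle by an integral identity (Theorem~\ref{Liou}). The uniqueness theorem of \cite{LLS} is used only to pass from the resulting a priori estimate to weak solutions when $n=3$.

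The paper is arranged as follows. Sec.~\ref{Sec2} collects the known results we need. Sec.~\ref{Sec3} derives the local equation and the $A_1$ condition. The $C^{1,\alpha}$ estimate is proved in Sec.~\ref{Sec4}, rescaled limits are studied in Sec.~\ref{Sec5}, and the $C^2$ estimate in $\R^3$ is proved in Sec.~\ref{Sec6}. The main results are deduced in Sec.~\ref{Sec7}.

\section{Preliminaries}\label{Sec2}

We refer to \cite{S14} for convex bodies. From now on $0<q<1$, and
\[
m=n-1,\qquad s=1-q,\qquad k(y)=|y|^{-m-1-s}\quad(y\in\R^m).
\]
We write $B_r$ for the open ball of radius $r$ about $0$ in $\R^m$, $S^\circ$ for the polar of $S$, and $\mean{H}{S}$ for the mean of $H$ over $S$. Infima of functions defined almost everywhere are essential infima. For non-integer $\sigma>0$, $C^\sigma$ means $C^{[\sigma],\sigma-[\sigma]}$. The letters $c,C$ denote positive constants that may change from line to line.

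{\bf Dual quermassintegrals.} Let $\Omega$ have a unique supporting half-space $\Pi_z\supset\Omega$ at $z\in\partial\Omega$, and let $\rho_{\Omega,z}$ be the radial function of $\Omega$ with respect to $z$. By definition and polar coordinates,
\begin{equation}\label{Vq}
\V(\Omega,z)=\frac1n\int_{\{\rho_{\Omega,z}>0\}}\rho_{\Omega,z}(e)^{-s}de=\frac sn\int_{\Pi_z\setminus\Omega}\frac{dz'}{|z'-z|^{n+s}}\in(0,\infty].
\end{equation}

{\bf Chord integrals and chord measures.} The functional $I_q$ is invariant under rigid motions, homogeneous of degree $n+q-1$, and continuous on compact convex sets. It vanishes exactly on those with empty interior. The measure $F_q$ is translation invariant and homogeneous of degree $n+q-2$. We use three further facts.
\begin{itemize}
\item[(C1)] $\int_{\sn}\nu\,dF_q(\Omega,\nu)=0$ \cite[Theorem 1.1]{LXYZ}.
\item[(C2)] If $h_\Omega>0$, $g\in C(\sn)$, and $[h_\Omega+tg]$ denotes the Wulff shape, then $\frac d{dt}\big|_{t=0}I_q([h_\Omega+tg])=\int g\,dF_q(\Omega,\cdot)$ \cite[Theorem 5.5]{LXYZ}.
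\item[(C3)] Two convex bodies with the same measure $F_q$ are translates of each other \cite{LLS}.
\end{itemize}

{\bf Monge-Amp\`ere equations.} The equation $\det D^2v=H$ for a convex function $v$ is understood in the sense of Aleksandrov: $|\partial v(U)|=\int_UH$ for Borel sets $U$. The following results can be found in \cite{F17}.
\begin{itemize}
\item[(M1)] Monge-Amp\`ere measures converge weakly when the functions converge locally uniformly.
\item[(M2)] (Caffarelli \cite{C90b}, with linear elliptic theory.) Let $S$ be a bounded open convex set, and let $v\in C(\overline S)$ be convex and agree with an affine function on $\partial S$. If $\det D^2v=H$, with $\inf H>0$ and $H\in C^\sigma(S)$ for a non-integer $\sigma$, then $v\in C^{2+\sigma}_{loc}(S)$. The interior bounds for $D^2v$ depend only on $m$, $\sigma$, $\inf H$, $\|H\|_{C^\sigma}$, the inradius and diameter of $S$, and the distance to $\partial S$. If $H$ is Lipschitz, then $v\in W^{3,2}_{loc}(S)$.
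\item[(M3)] (J\"orgens-Calabi-Pogorelov.) If $v$ is convex on $\R^m$ and $\det D^2v$ is a positive constant, then $v$ is a quadratic polynomial.
\end{itemize}

{\bf Sections.} For a convex function $u$ on $\R^m$ and a subgradient $\zeta\in\partial u(x)$, put
\[
G_u(x,y)=u(x+y)-u(x)-\zeta\cdot y,\qquad S_\tau(x)=\{x+y:G_u(x,y)<\tau\}.
\]
Statements about these objects hold for every choice of $\zeta$. We also put
\[
Lu(x)=\frac12\int_{\R^m}\big(u(x+y)+u(x-y)-2u(x)\big)k(y)\,dy=\int_{\R^m}G_u(x,y)k(y)\,dy .
\]
This function takes values in $[0,\infty]$ and is lower semicontinuous, by Fatou's lemma.

\section{The local equation and related weight}\label{Sec3}

Fix a weak solution $(\Omega_*,f_*)$ and a point $z_0\in\partial\Omega_*$. By a \emph{nearby solution} we mean a weak solution $(\Omega,f)$ for which $\sup|h_\Omega-h_{\Omega_*}|+\sup|f-f_*|$ is sufficiently small. This includes $(\Omega_*,f_*)$ itself. The required smallness will be reduced finitely many times. Constants may depend on $n$, $q$, $(\Omega_*,f_*)$ and the coordinates chosen at $z_0$, but they are uniform over nearby solutions.

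Choose coordinates with $z_0=0$ and $de_n\in\operatorname{int}\Omega_*$ for some $d>0$. If $r$ is small, then inside $B_{2r}\times(-d,d)$ each nearby $\Omega$ is the epigraph of a convex function $u$ with $|u|<d/2$. As $\Omega\to\Omega_*$, these functions converge uniformly to the function $u_*$ of $\Omega_*$, and they have a common Lipschitz constant $A$ on $B_r$.

Extend $u|_{B_r}$ to $\R^m$ as the supremum of its supporting affine functions at points of $B_r$. The extension, still denoted by $u$, is convex and $A$-Lipschitz, and $\Omega\subset\epi u$. The set $\epi u\setminus\Omega$ avoids $B_r\times(-d,d)$ and contains a fixed cone. Hence
\[
R(z)=\int_{\epi u\setminus\Omega}|z'-z|^{-n-s}dz'
\]
is smooth on $B_{r/2}\times(-d/2,d/2)$, with uniform bounds on all derivatives and $c\le R\le C$. Fix $r_0\le r/4$ such that $R(x,u(x))$ varies by a factor of at most $2$ on $B_{r_0}$.

\begin{lem}\label{local}
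We have $\det D^2u=H$ in $B_{r_0}$, where
\begin{equation}\label{eqH}
H(x)=g(x)\Big[R(x,u(x))+\int_{\R^m}G_u(x,y)W(x,y)k(y)\,dy\Big]
\end{equation}
and
\begin{gather*}
g=\frac{s(1+|Du|^2)^{\frac{n+1}2}}{nf(\nu(Du))},\qquad \nu(\zeta)=\frac{(\zeta,-1)}{\sqrt{1+|\zeta|^2}},\\
W(x,y)=\int_0^1\Big(1+\frac{(Du(x)\cdot y+tG_u(x,y))^2}{|y|^2}\Big)^{-\frac{n+s}2}dt .
\end{gather*}
The bracket in \eqref{eqH} equals $\frac ns\V(\Omega,(x,u(x)))$, and $(1+A^2)^{-\frac{n+1}2}\le W\le1$.
\end{lem}

\begin{proof}
Let $u$ be differentiable at $x$, and let $z=(x,u(x))$. Then $\Pi_z\setminus\Omega$ is the disjoint union of $\epi u\setminus\Omega$ and
\[
\{z+(y,Du(x)\cdot y+t):y\in\R^m,\ 0\le t<G_u(x,y)\}.
\]
So \eqref{Vq} gives the value of the bracket. The number $Du(x)\cdot y+tG_u(x,y)$, $0\le t\le1$, lies between $Du(x)\cdot y$ and $u(x+y)-u(x)$. This gives the bounds for $W$.

Let $U\subset B_{r_0}$ be compact. The vectors that are normal to $\Omega$ at more than one point form a null set of $\sn$. By \eqref{weak} this set carries no chord measure. Applying \eqref{weak} to $\nu(\partial u(U))$ therefore gives
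\[
\int_{\partial u(U)}\frac{f(\nu(\zeta))}{(1+|\zeta|^2)^{n/2}}\,d\zeta=\int_U\V(\Omega,(x,u(x)))\sqrt{1+|Du|^2}\,dx .
\]
Thus the Monge-Amp\`ere measure of $u$ is absolutely continuous, with density \eqref{eqH}.
\end{proof}

The next lemma uses convexity alone. Its constant does not depend on the shape of the section.

\begin{lem}\label{A1}
Let $u$ be convex and Lipschitz on $\R^m$, and let $S=S_\tau(x_0)$ be bounded. Then
\[
\mean{Lu}{S}\le\frac{10m}{q}\inf_{S_{\tau/2}(x_0)}Lu .
\]
\end{lem}

\begin{proof}
After subtracting an affine function, $u\ge0$ and $S=\{u<\tau\}$. Put
\[
\psi=(u-\tau)_+,\qquad \phi=(\tau-u)_+,\qquad \Phi(x)=\int\psi(x+y)k(y)\,dy\quad(x\in S).
\]

We first compare the values of $\Phi$. Fix $\bar x\in S$. Any $x\in S$ can be written as $x=\delta\bar x+(1-\delta)x'$, where $x'\in\partial S$ and $1-\delta$ is the gauge of $x-\bar x$ with respect to $S-\bar x$. Since $\psi$ is convex and $\psi(x')=0$, we have $\psi(x+\delta y)\le\delta\psi(\bar x+y)$. Hence
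\[
\Phi(x)=\delta^{-1-s}\int\psi(x+\delta y)k(y)\,dy\le\delta^{-s}\Phi(\bar x).
\]
Integration over $x$ yields
\begin{equation}\label{A1a}
\mean{\Phi}{S}\le\Phi(\bar x)\,m\int_0^1t^{m-1}(1-t)^{-s}dt\le\frac mq\,\Phi(\bar x).
\end{equation}

Next, $u-\tau=\psi-\phi$, and $\phi$ vanishes outside $S$. So for each $y$,
\begin{align*}
\int_S\big(u(x+y)+u(x-y)-2u(x)\big)dx
&=\int_S\big(\psi(x+y)+\psi(x-y)\big)dx\\
&\quad+\int_S\phi(x)\big(\mathbf 1_{\{x+y\notin S\}}+\mathbf 1_{\{x-y\notin S\}}\big)dx .
\end{align*}
If $x\in S$ and $x+y\notin S$, then $u(x+2y)\ge2\tau-u(x)$, so $\phi(x)\le\psi(x+2y)$. Multiplying by $k(y)/2$ and integrating, we obtain
\begin{equation}\label{A1b}
\mean{Lu}{S}\le(1+2^{1+s})\mean{\Phi}{S}\le5\mean{\Phi}{S}.
\end{equation}

Finally, suppose $u(\bar x)<\tau/2$. Then $u(\bar x+y)+u(\bar x-y)-2u(\bar x)\ge\psi(\bar x+y)$, so $\Phi(\bar x)\le2Lu(\bar x)$. Together with \eqref{A1a} and \eqref{A1b}, this proves the lemma.
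\end{proof}

\begin{lem}\label{sect}
Let $u$ come from a nearby solution, and let $S=S_\tau(x)\subset B_{r_0}$. Then
\begin{equation}\label{size}
\mean{H}{S}\ \text{ and }\inf_{S_{\tau/2}(x)}H\ \text{ lie between }\ C_0^{-1}\frac{\tau^m}{|S|^2}\ \text{ and }\ C_0\frac{\tau^m}{|S|^2},
\end{equation}
and
\begin{equation}\label{bal}
-\gamma(S-x)\subset S-x .
\end{equation}
The constants $C_0$ and $\gamma\in(0,1)$ depend only on $n$ and on upper bounds for $A$, $1/q$, and the ratio of the supremum to the infimum of $f$ on $\nu(\partial u(B_{r_0}))$.
\end{lem}

\begin{proof}
By Lemma~\ref{local}, a fixed multiple of $H$ is comparable on $B_{r_0}$ with $R(0,u(0))+Lu$. So Lemma~\ref{A1} gives
\begin{equation}\label{s1}
\mean{H}{S}\le C\inf_{S_{\tau/2}(x)}H,
\end{equation}
where $C$ has the stated dependence.

Subtract an affine function so that $u\ge0=u(x)$ and $S=\{u<\tau\}$. Since $|S_{\tau/2}(x)|\ge2^{-m}|S|$, John's lemma gives an ellipsoid $x'+\mathcal E\subset S_{\tau/2}(x)$ with center $x'$ and $|\mathcal E|\ge c(m)|S|$. The subgradients of $u$ on $x'+\frac12\mathcal E$ lie in $\tau\mathcal E^\circ$. Hence
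\begin{equation}\label{s2}
\inf_{S_{\tau/2}(x)}H\le\frac{\tau^m|\mathcal E^\circ|}{2^{-m}|\mathcal E|}\le C(m)\frac{\tau^m}{|S|^2}.
\end{equation}

On the other hand, $\partial u(S)$ contains the interior of $\tau(S-x)^\circ$. The product $|S|\,|(S-x)^\circ|$ is affine invariant, so we may compute it in affine coordinates where $B_1\subset S\subset B_m$. Let $\delta=\dist(x,\partial S)\le m$ in these coordinates. Then $(S-x)^\circ$ contains $B_{1/(2m)}$ and a point of norm $1/\delta$, so the product is at least $c(m)/\delta$. In the original coordinates this says
\begin{equation}\label{s3}
\mean{H}{S}\ge\frac{c(m)}{\delta}\,\frac{\tau^m}{|S|^2}.
\end{equation}
Now \eqref{s1}--\eqref{s3} give \eqref{size} and $\delta\ge c$. In the normalized coordinates $B_\delta\subset S-x\subset B_{2m}$, which gives \eqref{bal}.
\end{proof}

\section{$C^{1,\alpha}$ estimate}\label{Sec4}

With \eqref{bal} in hand, we can follow the arguments of Caffarelli \cite{C90a,C91}. We give the details, since uniformity will matter later.

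\begin{lem}\label{strict}
Every weak solution is strictly convex.
\end{lem}

\begin{proof}
Suppose that a supporting hyperplane meets $\Omega_*$ in more than one point. Take for $z_0$ an exposed point of the intersection. Let $w\ge0$ be the difference between $u_*$ and the affine function of this hyperplane, and let $Z=\{w=0\}$. After a rotation of $\R^m$, we have $x_1<0$ on the nonempty set $Z\setminus\{0\}$. Fix $\delta>0$ so small that $Z_\delta=Z\cap\{x_1\ge-\delta\}$ lies in $B_{r_0/2}$ and contains a point $\bar x$ with $\bar x_1=-\delta/2$.

As $\varepsilon\downarrow0$, the closed convex sets $\{w\le\varepsilon(x_1+\delta)\}$ decrease to $Z_\delta$. Hence $S^\varepsilon=\{w<\varepsilon(x_1+\delta)\}$ lies in $B_{r_0}$ for small $\varepsilon$, and $\sup_{S^\varepsilon}x_1\to0$.

The set $S^\varepsilon$ contains $0$ and $\bar x$. It is a section centered at a minimum point $x^\varepsilon$ of $w-\varepsilon x_1$. This minimum is at most $0$, so $x_1^\varepsilon\ge0$. By \eqref{bal}, $S^\varepsilon$ contains $x^\varepsilon+\gamma(x^\varepsilon-\bar x)$, whose first coordinate is at least $\gamma\delta/2$. This is a contradiction.
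\end{proof}

Note that $G_u(x,y)\ge u(x+y)+u(x)-2u(x+y/2)$. Since $u_*$ is strictly convex in $B_r$, it follows that
\begin{equation}\label{shrink}
\sup_{x\in B_{r_0/2}}\operatorname{diam}S_\tau(x)\to0\quad\text{as }(\tau,\Omega)\to(0,\Omega_*).
\end{equation}
Thus we may fix $\tau_1>0$ such that $S_{\tau_1}(x)\subset B_{r_0}$ for all $x\in B_{r_0/2}$ and all nearby solutions. Fix also $r_1\le r_0/4$ with $2Ar_1<\tau_1$.

\begin{lem}\label{C1a}
There are $\alpha\in(0,1)$, $\mu>1$ and $C$, depending only on $\gamma$, such that
\begin{equation}\label{growth}
C^{-1}t^{\mu}G_u(x,y)\le G_u(x,ty)\le Ct^{1+\alpha}G_u(x,y)
\end{equation}
for $x,y\in B_{r_1}$ and $0<t\le1$. In particular, nearby solutions are uniformly bounded in $C^{1,\alpha}(B_{r_1/2})$.
\end{lem}

\begin{proof}
For $x'\in B_{2r_1}$ and $y'\in B_{r_1}$ we have $G_u(x',y')<\tau_1$. So \eqref{bal} gives
\[
G_u(x',-\gamma y')\le G_u(x',y').
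\]
Let $\psi(t)=G_u(x,ty)$. For $0<t\le1$, let $\psi'(t)$ be its right derivative, so that $t\psi'(t)\ge\psi(t)$. Take $x'=x+ty$ and $y'=\sigma y$ with $|\sigma|\le1$. Since $\psi(t-\gamma\sigma)\ge0$, and since $\psi(0)=0$ when $\sigma=-t$, we obtain
\[
(1+\gamma)\sigma\psi'(t)\le\psi(t+\sigma),\qquad \psi((1+\gamma)t)\le(1+\gamma)t\psi'(t).
\]

Put $N=1+2/\gamma$. The first inequality, with $\sigma=2t/\gamma$, gives $\psi(Nt)\ge(N+1)\psi(t)$ for $Nt\le1$. Iterating proves the upper bound in \eqref{growth}, with $N^{1+\alpha}=N+1$. The second inequality and convexity give
\[
\psi((1+\gamma)t)\le\frac{2(1+\gamma)}\gamma\,\psi\big((1+\tfrac\gamma2)t\big).
\]
Iterating proves the lower bound.

In particular $G_u(x,y)\le C|y|^{1+\alpha}$ for $x,y\in B_{r_1}$. For a convex function this is the $C^{1,\alpha}$ estimate.
\end{proof}

It follows that $x\mapsto(u(x+y)-u(x))/|y|$ is bounded in $C^\alpha(B_{r_1/4})$, uniformly in $y\ne0$. Indeed, use Lemma~\ref{C1a} when $|y|<r_1/4$, and the Lipschitz bound otherwise. Therefore
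\begin{equation}\label{Whol}
|\log W(x,y)-\log W(x',y)|\le C|x-x'|^\alpha,\qquad x,x'\in B_{r_1/4},\ y\neq0.
\end{equation}

Once the H\"older exponent exceeds $s$, the nonlocal term can be treated as a term of lower order. The estimate \eqref{loss} below is a local form of one in \cite{HHL}.

\begin{lem}\label{boot}
Let $(\Omega,f)$ be a weak solution with $f\in C^{l,\beta}$. Suppose that $\partial\Omega$ is of class $C^{1,\alpha'}$ near $z_0$ for some $\alpha'>s$. Then near $z_0$ it is of class $C^{l+2,\beta}$ and has positive Gauss curvature.
\end{lem}

\begin{proof}
We claim that, near $0$ and for non-integer exponents,
\begin{equation}\label{loss}
u\in C^{1+\sigma},\ \sigma>s\quad\Longrightarrow\quad\int G_u(\cdot,y)W(\cdot,y)k(y)\,dy\in C^{\sigma'}\ \text{ for }\sigma'<\sigma-s.
\end{equation}
Split the integral with a smooth cutoff in $y$. In the part away from $y=0$, take $x+y$ as the variable of integration. That part is then a smooth function of $(x,u(x),Du(x))$.

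For small $y$, the function $W(\cdot,y)$ is bounded in $C^\sigma$. Also
\[
G_u(\cdot,y)=\int_0^1\big(Du(\cdot+ty)-Du\big)\cdot y\,dt
\]
has $C^{\sigma-\varepsilon}$ norm at most $C|y|^{1+\varepsilon}$ when $s<\varepsilon<\min\{1,\sigma\}$. Since $|y|^{1+\varepsilon}k(y)$ is integrable near $0$, the claim follows.

By \eqref{eqH} and \eqref{loss}, $H$ is positive and H\"older continuous near $0$. By Lemma~\ref{strict} we may apply (M2) in a small section, and so $u\in C^{1+\sigma}$ for some $\sigma>1$. For any such $\sigma$, \eqref{loss} gives $H\in C^{\min\{\sigma',l+\beta\}}$, and (M2) applies again. Each step raises $\sigma$ by almost $q$, so $C^{l+2,\beta}$ is reached in finitely many steps.
\end{proof}

\section{Rescaled limits and $\varepsilon$-regularity}\label{Sec5}

In this section and the next, all densities are continuous. Since $\partial\Omega_*$ is now known to be $C^1$, we choose the coordinates so that $Du_*(0)=0$. Define
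\begin{equation}\label{Theta}
a(x,\tau)=\dist(x,\partial S_\tau(x)),\qquad \Theta(x,\tau)=\frac{\tau}{a(x,\tau)^{1+s}}\cdot\frac{|S_\tau(x)|^2}{\tau^m}.
\end{equation}
In view of \eqref{size}, $\Theta$ measures the share of $H$ that is produced at the scale of the section itself.

Consider weak solutions $(\Omega_j,f_j)\to(\Omega_*,f_*)$ with local functions $u_j$, together with points $x_j\to0$ and heights $\tau_j\to0$. By \eqref{bal} and John's lemma, there are linear maps $T_j$ with
\[
B_1\subset T_j^{-1}(S_{\tau_j}(x_j)-x_j)\subset B_C,\qquad T_j=b_jO_jP_j^{-1}.
\]
Here $b_j>0$, $O_j$ is orthogonal, and $P_j$ is diagonal with entries in $(0,1]$, the first of which is $1$. Note that $b_j\le a(x_j,\tau_j)\le Cb_j$, and that $\|T_j\|\to0$ by \eqref{shrink}. Put
\[
v_j(\xi)=\frac{G_{u_j}(x_j,T_j\xi)}{\tau_j},\qquad M_j=\frac{\tau_j^m}{(\det T_j)^2},\qquad\theta_j=\frac{\tau_j}{b_j^{1+s}M_j}.
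\]
Then $\theta_j$ is comparable with $\Theta(x_j,\tau_j)$. Substituting $x=x_j+T_j\xi$ and $y=b_jO_jz$ in \eqref{eqH} gives
\begin{equation}\label{eqj}
\det D^2v_j=H_j=g_j(\xi)\Big[R_j(\xi)+\theta_j\int_{\R^m}G_{v_j}(\xi,P_jz)W_j(\xi,z)k(z)\,dz\Big],
\end{equation}
where $g_j$, $M_jR_j$ and $W_j$ are the functions $g$, $R$ and $W$ of $u_j$ in the new variables. Assertions on a fixed bounded set of $\xi$ are meant for large $j$.

\begin{lem}\label{limit}
Along a subsequence, $P_j\to P$, $\theta_j\to\theta\in[0,\infty)$, and $v_j\to v$ in $C^1_{loc}(\R^m)$, with local bounds in $C^{1,\alpha}$. The limit satisfies $v\ge0=v(0)$, $v\to\infty$ at infinity, and
\begin{equation}\label{eqlim}
\det D^2v=H_\infty=E+c_0\theta\int_{\R^m}G_v(\xi,Pz)k(z)\,dz
\end{equation}
with constants $E\ge0$ and $c_0>0$. The functions $H_j$ and $H_\infty$ have a common positive lower bound on each ball, and
\begin{equation}\label{mass}
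\int_{\{v<t\}}H_\infty\le Ct^{m/2},\qquad t\ge1 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: bounds.} Inequality \eqref{growth} is affine invariant. Its left half bounds $v_j$ on each ball, and its right half then bounds $v_j$ in $C^{1,\alpha}$ there. By convexity, $\{v_j<t\}\subset B_{Ct}$ for $t\ge1$. This gives the assertions on the convergence and growth of $v_j$.

For fixed $t\ge1$, \eqref{size} gives
\begin{equation}\label{avj}
\mean{H_j}{\{v_j<t\}}\le C\inf_{\{v_j<t/2\}}H_j\le C\inf_{\{v_j<1/2\}}H_j\le C,
\end{equation}
with $C$ independent of $t$. It also gives
\[
\mean{H_j}{\{v_j<t\}}\le\frac{Ct^m}{|\{v_j<t\}|^{2}},\qquad \inf_{\{v_j<t/2\}}H_j\ge ct^{-m}.
\]
Multiplying the two upper bounds for the mean, we find $\int_{\{v_j<t\}}H_j\le Ct^{m/2}$. By (M1), it remains to show that $\theta_j$ is bounded and that $H_j$ converges in $L^1_{loc}$ to the right side of \eqref{eqlim}.

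\emph{Step 2: the near part.} We have $Du_j\to Du_*$ uniformly near $0$. Hence $g_j\to c_0=s/(nf_*(-e_n))$ and $W_j\to1$, uniformly on bounded sets. By \eqref{Whol} and the bounds for $R$,
\begin{equation}\label{frozen}
H_j=(c_0+o(1))\Big[R_j(0)+\theta_j\int G_{v_j}(\xi,P_jz)W_j(0,z)k(z)\,dz\Big],
\end{equation}
where $o(1)$ is uniform on each ball.

For an integer $\Lambda\ge1$, let $N_{j,\Lambda}(\xi)$ be the part of this integral over $|z|<\Lambda$. For $|\zeta|\le1$, convexity gives
\[
\int_{B_\varrho}G_{v_j}(\xi,\zeta)\,d\xi\le|\zeta|^2\,\Delta v_j(B_{\varrho+1})\le C_\varrho|\zeta|^2 ,
\]
and the same holds for $v$. So the region $|z|<\delta$ contributes at most $C_\varrho\delta^q$ in $L^1(B_\varrho)$. It follows that
\[
N_{j,\Lambda}\to N_\Lambda=\int_{|z|<\Lambda}G_v(\cdot,Pz)k(z)\,dz\quad\text{in }L^1_{loc}.
\]
Since $Pe_1=e_1$ and $v\to\infty$, the function $N_\Lambda$ is positive near $0$ for large $\Lambda$. As $H_j$ is bounded in $L^1_{loc}$, \eqref{frozen} shows that $\theta_j$ is bounded. We may assume $\theta_j\to\theta$.

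\emph{Step 3: the far part.} Put
\[
E_{j,\Lambda}(\xi)=R_j(0)+\theta_j\int_{|z|\ge\Lambda}v_j(\xi+P_jz)W_j(0,z)k(z)\,dz .
\]
This is a nonnegative convex function. On $B_\varrho$, the bracket in \eqref{frozen} differs from $E_{j,\Lambda}+\theta_jN_{j,\Lambda}$ by at most
\[
C_\varrho\int_{|z|\ge\Lambda}(1+|z|)k(z)\,dz\le C_\varrho\Lambda^{-s}.
\]
So $E_{j,\Lambda}$ is bounded in $L^1_{loc}$. Along a diagonal subsequence it converges locally uniformly to a convex function $E_\Lambda\ge0$, for each $\Lambda$. As $\Lambda\to\infty$, the functions $c_0E_\Lambda$ decrease to a convex function $E\ge0$, while $N_\Lambda$ increases. Letting first $j\to\infty$ and then $\Lambda\to\infty$, we see that $H_j$ converges in $L^1_{loc}$ to the right side of \eqref{eqlim}, with this function $E$.

\emph{Step 4: $E$ is constant.} Let $S=\{v<t\}$, $t\ge1$. By \eqref{avj}, $\mean{E}{S}\le C$. By \eqref{bal}, the symmetric set $S'=S\cap(-S)$ satisfies $|S'|\ge\gamma^m|S|$. For $\xi\in\frac12S$ we have $\xi+\frac12S'\subset S$, so Jensen's inequality gives
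\[
E(\xi)\le\mean{E}{\xi+\frac12S'}\le C.
\]
The bound does not depend on $t$. Thus $E$ is a bounded convex function on $\R^m$, hence a constant.
\end{proof}

\begin{lem}\label{eps}
Let $\alpha'=(1+s)/2$. There are $\varepsilon_0,r_2,\tau_2>0$ such that every nearby solution has the following property. If $\Theta(x,\tau)<\varepsilon_0$ for some $x\in B_{r_2}$ and some $\tau\le\tau_2$, then $u$ is of class $C^{1,\alpha'}$ near $x$.
\end{lem}

\begin{proof}
We claim that, for suitable constants, the hypothesis implies
\begin{equation}\label{decay}
\Theta(x,\tau/2)\le\Theta(x,\tau),\qquad a(x,\tau/2)\ge2^{-\frac1{1+\alpha'}}a(x,\tau).
\end{equation}
Otherwise \eqref{decay} fails along a sequence as in Lemma~\ref{limit} with $\Theta(x_j,\tau_j)\to0$. Then $\theta=0$, so $\det D^2v$ is a positive constant. By (M3), $v$ is a positive definite quadratic form. Hence $S_{\tau_j/2}(x_j)-x_j$ lies between the two sets $(2^{-1/2}\pm o(1))(S_{\tau_j}(x_j)-x_j)$. This gives
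\[
\frac{\Theta(x_j,\tau_j/2)}{\Theta(x_j,\tau_j)}\to2^{-q/2}<1,\qquad\frac{a(x_j,\tau_j/2)}{a(x_j,\tau_j)}\to2^{-1/2}>2^{-\frac1{1+\alpha'}},
\]
which is a contradiction.

The inequality $\Theta(x',\tau)<\varepsilon_0$ holds for all $x'$ near $x$. Iterating \eqref{decay} gives $a(x',2^{-i}\tau)\ge2^{-i/(1+\alpha')}a(x',\tau)$ for all $i\ge0$. Therefore $G_u(x',y)\le C|y|^{1+\alpha'}$ for these $x'$ and small $y$, with $C$ depending on $\tau$. This proves the lemma.
\end{proof}

We now relate $\Theta$ to the fractional mean curvature. Let $a=a(x,\tau)$, so that $\tau=\max_{|y|\le a}G_u(x,y)$. Since $G_u(x,\cdot)$ is convex and nonnegative,
\begin{equation}\label{submean}
\tau\le2^m\mean{G_u(x,\cdot)}{B_{2a}}.
\end{equation}

\begin{lem}\label{open}
Suppose $\V(\Omega_*,z_0)<\infty$. Then $z_0$ has a neighborhood in $\R^n$ in which the boundary of every nearby solution is locally of class $C^{1,\alpha'}$.
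\end{lem}

\begin{proof}
By Lemma~\ref{local}, $Lu_*(0)<\infty$. Since $H\ge c$, \eqref{size} gives $|S_\tau|^2\le C\tau^m$. So by \eqref{submean}, the function $u_*$ satisfies
\[
\Theta(0,\tau)\le\frac{C\tau}{a^{1+s}}\le C\int_{B_{2a}}G_{u_*}(0,y)k(y)\,dy\to0\quad\text{as }\tau\to0 .
\]
Fix $\tau\le\min\{\tau_1,\tau_2\}$ with $\Theta(0,\tau)<\varepsilon_0$. For this $\tau$, the number $\Theta(x,\tau)$ is continuous in $(x,\Omega)$ at $(0,\Omega_*)$. Hence Lemma~\ref{eps} applies at all small $x$, for all nearby solutions.
\end{proof}

\section{$C^2$ estimate}\label{Sec6}

In this section $n=3$. We begin with an inequality on the real line.

Let $E,\vartheta\ge0$ and $K(t)=\vartheta|t|^{-s}$. Let $w\in W^{1,2}_{loc}(\R)$ be positive and bounded, and suppose that $H=E+K*w$ is finite. Put $\lambda=w'/w$. For compactly supported $\phi,\psi\in L^2(\R)$, define
\begin{equation}\label{form}
\begin{split}
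\mathcal B(\phi,\psi)&=\int Hw\phi\psi-\int w\psi\,K*(w\phi)\\
&=E\int w\phi\psi\\
&\quad+\frac12\iint K(x-y)w(x)w(y)\big(\phi(x)-\phi(y)\big)\big(\psi(x)-\psi(y)\big)\,dx\,dy.
\end{split}
\end{equation}
The second expression shows that $\mathcal B$ is symmetric and nonnegative.

\begin{lem}\label{1D}
For every compactly supported Lipschitz function $\eta$,
\begin{equation}\label{1Dineq}
\int\eta\,(H\lambda-H')(3\eta w'+2w\eta')\ge2\mathcal B(\eta\lambda,\eta\lambda)-C\int\frac Hw\,\eta'^2 ,
\end{equation}
where $C$ depends only on $s$ and an upper bound for $w$.
\end{lem}

\begin{proof}
By the first expression in \eqref{form}, both sides involve $w$ and $H$ only on $\supp\eta$. Cutting off $w$ far away changes $H$ there by an amount that is small in $C^1$. So we may assume that $w\ge0$ has compact support and is positive on $\supp\eta$. Then $H'=K*w'$, and
\[
\eta(H\lambda-H')=H\eta\lambda-K*(w\eta\lambda)-\mathcal C,
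\]
where
\[
\mathcal C(x)=\int K(x-y)\big(\eta(x)-\eta(y)\big)w'(y)\,dy .
\]
Thus the left side of \eqref{1Dineq} equals
\begin{equation}\label{four}
3\mathcal B(\eta\lambda,\eta\lambda)+2\mathcal B(\eta\lambda,\eta')-3\int\mathcal C\eta w'-2\int\mathcal Cw\eta' .
\end{equation}
The second term is at least $-\mathcal B(\eta\lambda,\eta\lambda)-\mathcal B(\eta',\eta')$, and $\mathcal B(\eta',\eta')\le2\int Hw\eta'^2$.

Write $K=K(x-y)$ and $Q=(\eta(x)-\eta(y))/(x-y)$. An integration by parts gives
\[
\mathcal C(x)=\int K\,\big(\eta'(y)-sQ\big)w(y)\,dy .
\]
Symmetrizing, and then integrating by parts in both variables, gives
\begin{align*}
\int\mathcal C\eta w'&=\frac12\iint K\,\big(\eta(x)-\eta(y)\big)^2w'(x)w'(y)\\
&=\iint K\Big[sQ\big(\eta'(x)+\eta'(y)\big)-\eta'(x)\eta'(y)-\frac{s(s+1)}2Q^2\Big]w(x)w(y).
\end{align*}
No terms arise on the diagonal, because the functions being differentiated are $O(|x-y|^{1-s})$. So the last two terms of \eqref{four} are bounded in absolute value by
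\[
C\int Hw\eta'^2+C\iint KQ^2 .
\]

To estimate the double integral, let $\Psi(t)=\int(\eta(x+t)-\eta(x))^2dx$. Then $\Psi''(t)=2\int\eta'(x+t)\eta'(x)\,dx$. Integrating by parts on each half-line gives $\int K''\Psi=\int K\Psi''$. Hence
\[
\frac{s(s+1)}2\iint KQ^2=\iint K\,\eta'(x)\eta'(y)\le\iint K\,\eta'(x)^2\frac{w(y)}{w(x)}\le\int\frac Hw\eta'^2,
\]
where we used the arithmetic-geometric mean inequality and the symmetry of $K$. Since $Hw\le CH/w$, the proof is complete.
\end{proof}

We can now prove the Liouville theorem. The identities \eqref{CR} below are those underlying the partial Legendre transform, and the logarithmic cutoff is the usual device in two dimensions (compare \cite{BCN}). The exponent in the test function $\eta^2w^3$ is the one that produces the nonnegative form $\mathcal B$.

\begin{theo}\label{Liou}
Let $v\in C^2(\R^2)\cap W^{3,2}_{loc}(\R^2)$ satisfy $D^2v>0$, $v\ge0$, and $v\to\infty$ at infinity. Suppose that
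\begin{equation}\label{model}
\det D^2v=H=E+\vartheta\int_{\R}v_{11}(\xi+te_1)|t|^{-s}dt
\end{equation}
with constants $E,\vartheta\ge0$. If $v_{11}$ is bounded and $\int_{\{v<t\}}H\le Ct$ for $t\ge1$, then $v_{11}$ is constant.
\end{theo}

\begin{proof}
Subscripts denote partial derivatives. Put
\[
w=v_{11},\qquad \lambda=\frac{w_1}{w},\qquad b=\frac{v_{12}}{w},\qquad X=\partial_2-b\,\partial_1 .
\]
Then $v_{22}=H/w+b^2w$. So the cofactor matrix $(U^{ij})$ of $D^2v$ satisfies
\begin{equation}\label{cof}
U^{ij}\eta_i\eta_j=\frac Hw\eta_1^2+w(X\eta)^2 .
\end{equation}
The relations $w_2=(bw)_1$ and $(bw)_2=(H/w+b^2w)_1$ give
\begin{equation}\label{CR}
b_1=\frac{Xw}{w},\qquad Xb=-\frac{H\lambda-H_1}{w^2}.
\end{equation}
For every compactly supported $\varphi\in W^{1,2}(\R^2)$,
\[
0=\int(b_1\varphi_2-b_2\varphi_1)=\int\big(b_1X\varphi-\varphi_1Xb\big).
\]
Take $\varphi=\eta^2w^3$, with $\eta$ Lipschitz and compactly supported. By \eqref{CR},
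\[
0=\int wXw\,\big(3\eta^2Xw+2w\eta X\eta\big)+\int\eta\,(H\lambda-H_1)(3\eta w_1+2w\eta_1).
\]
The first integrand is at least $2w\eta^2(Xw)^2-w^3(X\eta)^2$. We estimate the second integral by Lemma~\ref{1D} on almost every horizontal line. Using \eqref{cof} and the boundedness of $w$, we obtain
\begin{equation}\label{Cacc}
\int w\eta^2(Xw)^2+\int_{\R}\mathcal B_{\xi_2}(\eta\lambda,\eta\lambda)\,d\xi_2\le C\int U^{ij}\eta_i\eta_j ,
\end{equation}
where $\mathcal B_{\xi_2}$ is the form \eqref{form} of $w(\cdot,\xi_2)$.

The matrix $(U^{ij})$ is divergence free, and $U^{ij}v_{ij}=2H$. So for $t\ge1$,
\[
\int_{\{v<t\}}U^{ij}v_iv_j=2\int_{\{v<t\}}(t-v)H\le Ct^2 .
\]
For $N\ge2$, let $\eta=1$ on $\{v\le N\}$ and $\eta=(2-\log v/\log N)_+$ elsewhere. Summing over dyadic levels of $v$, we find
\[
\int U^{ij}\eta_i\eta_j=\frac1{(\log N)^2}\int_{\{N<v<N^2\}}\frac{U^{ij}v_iv_j}{v^2}\le\frac C{\log N}.
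\]

Let $N\to\infty$ in \eqref{Cacc}, and apply Fatou's lemma to the second expression in \eqref{form}. We conclude that $Xw=0$ and $E\lambda=0$ almost everywhere. If $\vartheta>0$, we also conclude that $\lambda$ is constant on almost every horizontal line, and this constant is $0$ because $w$ is bounded. If $\vartheta=0$, then $E>0$, and again $\lambda=0$. Thus $w_1=0$ and $Xw=0$, so $w$ is constant.
\end{proof}

\begin{theo}\label{C2}
Suppose $n=3$. Let $(\Omega_j,f_j)$ be weak solutions converging to a weak solution $(\Omega_*,f_*)$. Assume that each $\partial\Omega_j$ is of class $C^2$, and that $f_j$ is bounded in $C^\beta(\mathbb S^2)$. Then the principal curvatures of $\partial\Omega_j$ are bounded independently of $j$.
\end{theo}

\begin{proof}
Suppose not. Along a subsequence, the largest principal curvature on $\partial\Omega_j$ tends to infinity and is attained at points converging to some $z_0\in\partial\Omega_*$. In the coordinates at $z_0$ these points are $(x_j,u_j(x_j))$, with $x_j\to0$. Let $\kappa_j$ be the largest eigenvalue of $D^2u_j(x_j)$. Then $\kappa_j\to\infty$, and $D^2u_j\le C\kappa_jI$ in $B_r$. Hence
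\begin{equation}\label{quad}
G_{u_j}(x,y)\le C\min\{\kappa_j|y|^2,|y|\},\qquad x\in B_{r_0},\ y\in\R^2 .
\end{equation}
By \eqref{eqH}, it follows that $\det D^2u_j\le C\kappa_j^s$ in $B_{r_0}$.

\emph{Step 1: choice of scale.} The quotient $a^{-2}\max_{|y|\le a}G_{u_j}(x_j,y)$ is continuous in $a$. It tends to $\kappa_j/2$ as $a\to0$, and it is at most $2A/a$. So there is $a_j\le8A/\kappa_j$ with
\begin{equation}\label{scale}
\tau_j:=\max_{|y|\le a_j}G_{u_j}(x_j,y)=\frac14\kappa_ja_j^2 .
\end{equation}
Then $\tau_j\to0$ and $a(x_j,\tau_j)=a_j$. Apply Lemma~\ref{limit}, and write $P_j=\operatorname{diag}(1,\varepsilon_j)$. By \eqref{size},
\[
c\,\kappa_j^2\varepsilon_j^2\le\frac{\tau_j^2\varepsilon_j^2}{b_j^4}=M_j\le C\kappa_j^s .
\]
Thus $\varepsilon_j\to0$, and $P=\operatorname{diag}(1,0)$. Moreover, \eqref{quad} and \eqref{scale} give
\begin{equation}\label{quadj}
G_{v_j}(\xi,P_jz)\le C|z|^2
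\end{equation}
for $\xi$ in any ball, with $C$ independent of the ball.

\emph{Step 2: convergence in $C^2$.} We show that $H_j$ is bounded in a H\"older space on each ball $B_\varrho$. Let $H_j(\xi,\xi')$ be the right side of \eqref{eqj} with $g_j$, $R_j$ and $W_j$ evaluated at $\xi'$ instead of $\xi$. By Lemma~\ref{C1a}, \eqref{Whol} and the hypothesis on $f_j$, the function $\log H_j(\xi,\xi')$ is uniformly $\alpha\beta$-H\"older in $\xi'$. In particular, $H_j(\cdot,\xi')$ is bounded in $L^1(B_{2\varrho})$. It remains to estimate its H\"older norm for fixed $\xi'$.

For $|z|\le1$, \eqref{quadj} and the $C^{1,\alpha}$ bound give
\[
|G_{v_j}(\xi,P_jz)-G_{v_j}(\bar\xi,P_jz)|\le C_\varrho\min\{|z|^2,\,|z||\xi-\bar\xi|^\alpha\}.
\]
So the part of the integral over $|z|\le1$ is bounded in $C^{\alpha q}$. As in Step 3 of Lemma~\ref{limit}, the rest of $H_j(\cdot,\xi')$ is a nonnegative convex function plus a linear combination of $v_j$ and $Dv_j$ with bounded coefficients. The convex function is bounded in $L^1(B_{2\varrho})$, hence in $C^{0,1}(B_\varrho)$. This proves the H\"older bound.

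Now apply (M2) in the sets $\{v_j<t\}$, using the lower bound for $H_j$ in Lemma~\ref{limit}. We obtain $v_j\to v$ in $C^2_{loc}$, with $D^2v$ positive and locally H\"older continuous.

\emph{Step 3: the limit.} By \eqref{quadj}, $v_{11}$ is bounded on $\R^2$. In \eqref{eqlim}, the integral over $|z|>1$ is a convex function minus a multiple of $v$, so it is locally Lipschitz. By the proof of \eqref{loss}, the integral over $|z|\le1$ lies in $C^{\sigma'}_{loc}$ for $\sigma'<\sigma-s$ whenever $v\in C^{1+\sigma}_{loc}$. After finitely many applications of (M2), $H_\infty$ is locally Lipschitz. Hence $v\in W^{3,2}_{loc}$.

Integrating out $z_2$ in \eqref{eqlim} leaves a multiple of
\[
\int_{\R}G_v(\xi,te_1)|t|^{-2-s}dt=\frac1{s(s+1)}\int_{\R}v_{11}(\xi+te_1)|t|^{-s}dt .
\]
So $v$ solves \eqref{model}. By \eqref{mass} and Theorem~\ref{Liou}, $v_{11}$ is a constant $w_0$. Since $v(0)=0$ and $Dv(0)=0$, we have $v(te_1)=w_0t^2/2$.

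We may assume $a_j/b_j\to\bar a\in[1,C]$. Since
\[
D^2u_j(x_j)=\tau_jb_j^{-2}\,O_jP_jD^2v_j(0)P_jO_j^{T},
\]
we have $\kappa_jb_j^2/\tau_j\to w_0$. So \eqref{scale} gives $w_0\bar a^2=4$. But the definition of $\tau_j$ also gives
\[
1=\max_{|z|\le a_j/b_j}v_j(P_jz)\longrightarrow\frac12w_0\bar a^2=2 .
\]
This contradiction completes the proof.
\end{proof}

\section{Proofs of the main results}\label{Sec7}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $(\Omega_*,f_*)=(\Omega,f)$.

(i) By Lemmas \ref{strict} and \ref{C1a}, $\Omega$ is strictly convex and $\partial\Omega$ is of class $C^1$. At each boundary point we may therefore choose the coordinates and $r$ so that $A=1$. By Lemma~\ref{sect}, the exponent in Lemma~\ref{C1a} then depends only on $n$, $q$ and $\sup f/\inf f$.

(ii) Let $z_0\notin\Sigma(\Omega)$. By Lemmas \ref{open} and \ref{boot}, near $z_0$ the boundary is of class $C^{l+2,\beta}$ and has positive Gauss curvature. By Lemma~\ref{local}, $\V$ is finite wherever the boundary is locally $C^{1,\alpha'}$ with $\alpha'>s$. Hence $\Sigma(\Omega)$ is closed.

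Now use the coordinates at any boundary point, and let $x\in B_{r_2}$ correspond to a point of $\Sigma(\Omega)$. By Lemma~\ref{eps}, $\Theta(x,\tau)\ge\varepsilon_0$ for all small $\tau$. Write $a=a(x,\tau)$. Since $Lu(x)=\infty$ and $Lu$ is lower semicontinuous, \eqref{Theta} and \eqref{size} give
\[
\frac{\tau}{a^{1+s}}\ge c\,\mean{H}{S_\tau(x)}\ge c\,\mean{Lu}{S_\tau(x)}\to\infty\quad\text{as }\tau\to0 .
\]
The divergence theorem, convexity and \eqref{submean} give
\[
\Delta u(x+B_{2a})\ge\frac1{2a}\int_{\partial B_{2a}}G_u(x,\cdot)\ge c\,a^{m-2}\tau=c\,a^{m-q}\frac{\tau}{a^{1+s}} .
\]
So the Radon measure $\Delta u$ has infinite upper $(m-q)$-dimensional density at $x$. The set of such points is $\mathcal H^{m-q}$-null \cite[Theorem 2.56]{AFP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem~\ref{main1}, it suffices to show that $\Sigma(\Omega)=\emptyset$.

\emph{Case $n=2$.} By \eqref{bal}, $|S_\tau(x)|\le Ca(x,\tau)$. So $\Theta(x,\tau)\le Ca(x,\tau)^q\to0$ as $\tau\to0$, and Lemma~\ref{eps} applies at every point.

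\emph{Case $n\ge4$.} At each boundary point, choose the coordinates and $r$ so that $A=1$ and $f$ varies by a factor of at most $2$ on $\nu(\partial u(B_{r_0}))$. For $q\ge1/2$, Lemmas \ref{sect} and \ref{C1a} then give $\partial\Omega\in C^{1,\alpha_n}$, with $\alpha_n>0$ depending only on $n$. Put $q_n=\max\{1/2,1-\alpha_n\}$. If $q>q_n$, then $\alpha_n>s$, so $\V$ is finite everywhere.

\emph{Case $n=3$.} We use the method of continuity. Put $f_t=1-t+tf$ for $t\in[0,1]$. By (C1), $\int\nu f_t\,d\nu=0$, so the functional $\Omega'\mapsto\int h_{\Omega'}f_t$ is translation invariant. We minimize it among convex bodies with $I_q=1$ and centroid at the origin. Since $h_{\Omega'}(\nu)\ge(z\cdot\nu)_+$ for $z\in\Omega'$, the functional controls the diameter, uniformly in $t$. By Blaschke's selection theorem, a minimizer $\Omega_t'$ exists.

Let $h$ be its support function, and let $g\in C(\mathbb S^2)$. Since $h_{[h+\varepsilon g]}\le h+\varepsilon g$, the function
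\[
\varepsilon\mapsto\log\int(h+\varepsilon g)f_t-\frac1{n+q-1}\log I_q([h+\varepsilon g])
\]
has a minimum at $\varepsilon=0$. By (C2),
\begin{equation}\label{EL}
dF_q(\Omega_t',\nu)=\frac{n+q-1}{\int hf_t}\,f_t\,d\nu .
\end{equation}
So by (C3) the minimizer is unique, and in particular $\Omega_0'$ is a ball. Limits of minimizers are minimizers, so $\Omega_t'$ is continuous in $t$. Dilating by a factor continuous in $t$, we obtain a continuous path of weak solutions $(\Omega_t,f_t)$. By (C3), $\Omega_1$ is a translate of $\Omega$.

Let $J=\{t\in[0,1]:\Sigma(\Omega_t)=\emptyset\}$, so that $0\in J$. The set $J$ is open in $[0,1]$, by Lemma~\ref{open} and the compactness of $\partial\Omega_t$.

Suppose $t_j\in J$ and $t_j\to t$. By Theorem~\ref{main1}, each $\partial\Omega_{t_j}$ is of class $C^2$. By Theorem~\ref{C2}, their principal curvatures are uniformly bounded. Hence $\partial\Omega_t$ is of class $C^{1,1}$, and $t\in J$. Thus $J$ is also closed, and $1\in J$.
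\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The pair $(\Omega,fh_\Omega^{p-1})$ is a weak solution, and its density lies in $C^\beta$ because $h_\Omega$ is positive and Lipschitz. A $C^{i+2,\beta}$ convex body with positive curvature has a $C^{i+2,\beta}$ support function. So the claim follows by applying Theorem~\ref{main2} with $i=0,1,\dots,l$ in turn.

(b) The condition is necessary by (C1). If it holds, a weak solution exists by \cite[Theorem 1.1]{LXYZ}, or by the argument leading to \eqref{EL}. Theorem~\ref{main2} then applies.

(c) We use the standard variational argument, as in \cite{XYZZ}. Let $d\sigma=f\,d\nu/\int f$. Among origin-symmetric convex bodies with $I_q=1$, minimize
\[
\frac1p\log\int h_\Omega^p\,d\sigma\quad(p\ne0),\qquad\int\log h_\Omega\,d\sigma\quad(p=0).
\]
We have $h_\Omega(\nu)\ge|z\cdot\nu|$ for $z\in\Omega$. Since $p>-1$, the functional is therefore at least $\log\operatorname{diam}\Omega-C$. So a minimizer exists, and it contains the origin in its interior. Varying by even functions, as in the proof of \eqref{EL}, shows that $F_{p,q}(\Omega,\cdot)$ is a positive multiple of $f\,d\nu$. Since $F_{p,q}$ is homogeneous of degree $n+q-1-p\ne0$, a dilation makes this multiple $2q/\omega_n$. Now apply (a).
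\end{proof}

\end{document}
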